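\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\kk}{\underline{k}}
\newcommand{\ul}{\underline{l}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}{\mathrm{hyp}}

\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Twisted equivariant Euler characteristics]{Twisted equivariant Euler characteristics of moduli spaces of curves and their signs}
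\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Gorsky's formula for the $S_n$-equivariant Euler characteristic of $\CM_{g,n}$ to arbitrary local systems, and find the sign and the size of its Schur coefficients. For $g\ge 12$ and $n\ge 3$, all but at most eight of them have the sign $(-1)^{\dim\CM_{g,n}}$. We determine, to within $2$, the first $n$ for which an exception occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\ge 2$, and let $W\neq 0$ be an $S_n$-equivariant local system on the moduli stack $\CM_{g,n}$. In other words, $W$ is a finite-dimensional complex representation of the mapping class group of a genus $g$ surface with $n$ unordered marked points. For a Young diagram $\lambda$ with $n$ boxes we write $V_\lambda$ for the irreducible representation of $S_n$, $f_\lambda$ for its dimension and $s_\lambda$ for the Schur function. Put
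$$
e_\lambda(W)=\sum_i(-1)^i\dim\Hom_{S_n}\bigl(V_\lambda,\Hh^i(\CM_{g,n},W)\bigr),\qquad
\chi^{S_n}(\CM_{g,n},W)=\sum_\lambda e_\lambda(W)s_\lambda .
$$
For the trivial local system $W=\C$, Gorsky \cite{gorsky} expressed this symmetric function in the power sums $p_j$. We extend his formula to all $W$, and then use it to control the individual multiplicities $e_\lambda(W)$.

\begin{theorem}
\label{formula}
With the types $\kk$, the markings $\ul$ and the periodic mapping classes $\tau_{\kk,\ul}$ of Section \ref{sec:euchar}, and the rational numbers $c_{\kk}$ given by \eqref{defC}, one has
$$
\chi^{S_n}(\CM_{g,n},W)=\sum_{\kk}c_{\kk}\sum_{\ul}\Tr(\tau_{\kk,\ul}|W)\prod_{x\in\Z/r}\binom{k_x}{l_x}p_{(x,r)}^{\,l_x}.
$$
In particular, for a local system $W$ pulled back from $\CM_g$,
$$
\sum_{n=0}^{\infty}t^n\chi^{S_n}(\CM_{g,n},W)=\sum_{\kk}c_{\kk}\Tr(\tau_{\kk}|W)\prod_{x\in\Z/r}\bigl(1+p_{(x,r)}t^{(x,r)}\bigr)^{k_x}.
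$$
\end{theorem}

The main theorem of \cite{gorsky} is the case $W=\C$. Already in that case the terms have both signs, and the formula does not show which $V_\lambda$ actually occur. Our main result addresses this. Define the \emph{depth} of $\lambda$ as $d(\lambda)=n-\max(\lambda_1,\lambda_1')$, where $\lambda'$ is the transposed diagram. The diagrams of depth at most $2$ form eight families:
\begin{equation}
\label{eight}
(n),\quad (n-1,1),\quad (n-2,2),\quad (n-2,1,1)\quad\text{and their transposes}.
\end{equation}
Let $B_{2g}$ be the Bernoulli number, and put
$$
\nu_g=\sqrt{(g+1)(4g^2-1)|B_{2g}|}.
$$

\begin{theorem}
\label{main}
Let $g\ge 12$. If $g\le 14$ and $n\le 2$, suppose that $W=\C$. Then
\begin{equation}
\label{sign}
(-1)^{3g-3+n}\,e_\lambda(W)>0
\end{equation}
whenever $d(\lambda)\ge 3$ or $n\le \nu_g-g$.
\end{theorem}

\begin{corollary}
Let $g\ge 12$ and $n\ge 3$. Every irreducible representation of $S_n$ outside the list \eqref{eight} occurs in $\Hh^i(\CM_{g,n},W)$ for some $i\equiv\dim\CM_{g,n}\pmod 2$. In particular, it occurs in the cohomology of $\CM_{g,n}$ and of each of its $S_n$-equivariant finite \'etale covers.
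\end{corollary}

The bounds on $g$ and $d(\lambda)$ in Theorem \ref{main} are optimal, and the bound on $n$ is optimal to within $2$.

\begin{theorem}
\label{sharp}
The left hand side of \eqref{sign} is negative in the following cases:
\begin{itemize}
\item[(a)] for each $2\le g\le 11$, with $W=\C$ and at least one of $n=0,1$;
\item[(b)] for each $g\ge 12$ and every $n\ge\nu_g-g+2$, with $\lambda=(1^n)$, where $W=\C$ if $g+n$ is odd and $W$ is the first cohomology of the closed surface if $g+n$ is even;
\item[(c)] for each $g\ge 2$ and infinitely many members of each family in \eqref{eight}, with $W=\C$.
\end{itemize}
\end{theorem}

Finally, we show that $\chi^{S_n}(\CM_{g,n},W)$ is close, coefficient by coefficient, to a multiple of the regular representation. Define $\eps=\eps(g,\lambda,W)$ by
\begin{equation}
\label{defeps}
e_\lambda(W)=(1+\eps)\,\frac{f_\lambda\dim W}{n!}\,\chi^{orb}(\CM_{g,n}).
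\end{equation}

\begin{theorem}
\label{size}
There is an absolute constant $C$ such that $|\eps|\le (C/g)^g$ for all $g\ge2$, all $W$ and all $\lambda$ of depth at least $3$. Moreover, $\eps\to0$ as $g+n\to\infty$, uniformly in $W$ and in $\lambda$ of depth at least $5$. Here $5$ cannot be replaced by $4$.
\end{theorem}

Harer and Zagier \cite{harzag} computed $\chi(\CM_{g,n})$ for $n\le1$ and showed that it is asymptotic to the orbifold Euler characteristic. Bini and Harer \cite{binihar} computed it for all $n$. Euler characteristics of symplectic local systems were found in \cite{getzler} for $g=2$ and in \cite{bvdg} for $g=3$. Equivariant results on the compactification, on the top weight and on motivic refinements in low genus can be found in \cite{diaconu}, \cite{cfgp} and \cite{bcps}. Closer to Theorem \ref{main}, Arapura and Patel \cite{arapat} proved a sign theorem for \emph{orbifold} Euler characteristics of perverse sheaves on $\CM_{g,n}$; for a local system that invariant depends only on the rank. Payne and Willwacher \cite{paywil} proved nonvanishing results, uniform in $n$, for certain non-equivariant Euler characteristics of fixed weight. I do not know of earlier results on the signs of all the multiplicities $e_\lambda$, even for $W=\C$.

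Section \ref{sec:euchar} contains the proof of Theorem \ref{formula}. It is an explicit form of Brown's trace formula \cite{brown}, obtained by Gorsky's method of integration with respect to the Euler characteristic and the count of cyclic covers from \cite{harzag}. The main work is in the estimates. In Section \ref{sec:char} we bound the characters of $S_n$ on the permutations that appear in the formula, and in Section \ref{sec:aut} we bound the remaining factors. In Section \ref{sec:moduli} we deduce Theorems \ref{main}, \ref{sharp} and \ref{size}. Both the list \eqref{eight} and the number $\nu_g$ come from the hyperelliptic involution.

\section{Equivariant Euler characteristics}
\label{sec:euchar}

We write $(x,r)$ for the greatest common divisor, so that $(0,r)=r$. Let $\tau$ be an automorphism of order $r$ of a genus $g$ curve $X$. Each point of $X/\tau$ has a monodromy $x\in\Z/r$, and the orbit above it has $(x,r)$ elements. Let $k_x$ be the Euler characteristic of the set of points of $X/\tau$ with monodromy $x$. These numbers form a type in the following sense, with $h$ the genus of $X/\tau$.

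\begin{definition}
A \emph{type} of order $r\ge1$ is a tuple of integers $\kk=(k_x)_{x\in\Z/r}$ with $k_x\ge0$ for $x\ne0$, such that
$$
\sum_x(x,r)k_x=2-2g,\qquad \sum_x xk_x=0\ \text{ in }\Z/r,\qquad \sum_xk_x=2-2h
$$
for an integer $h\ge0$. Let $\gamma$ be the greatest common divisor of $r$ and all $x$ with $k_x>0$; if $h=0$ we require $\gamma=1$. We put $s=\sum_{x\neq0}k_x$ and $m=-k_0=2h-2+s$, and note that $m>0$. A \emph{marking} is a tuple of integers $l_x\ge0$, $x\in\Z/r$, with $\sum_x(x,r)l_x=n$ and $l_x\le k_x$ for $x\ne0$.
\end{definition}

With $q$ running over primes, put
\begin{equation}
\label{defC}
c_{\kk}=\frac{\chi^{orb}(\CM_{h,s})}{\prod_{x\neq0}k_x!}\;r^{2h-1}\prod_{q|\gamma}(1-q^{-2h}).
\end{equation}
By \cite{harzag},
$$
\chi^{orb}(\CM_{h,s})=(-1)^{3h-3+s}\beta_h\,(m-1)!,\qquad \beta_h=\frac{|(2h-1)B_{2h}|}{(2h)!}.
$$

Let $\CI$ be the stack of triples $(X,P,\tau)$, where $P\subset X$ is a set of $n$ points and $\tau\in\Aut(X,P)$. Let $\sigma$ be the permutation of $P$ induced by $\tau$, and $p_\sigma$ the product of the $p_j$ over its cycle lengths. By $\int\phi\,d\chi^{orb}$ we mean the integral of $\phi/|\Aut|$ over the coarse space with respect to the Euler characteristic. The character of $V_\lambda$ is denoted by $\psi_\lambda$.

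\begin{lemma}
\label{lem:trace}
One has $\chi^{S_n}(\CM_{g,n},W)=\int_{\CI}\Tr(\tau|W)\,p_\sigma\,d\chi^{orb}$.
\end{lemma}

\begin{proof}
The number $e_\lambda(W)$ is the Euler characteristic of the local system $W\otimes V_\lambda$ on the stack $[\CM_{g,n}/S_n]$ of pairs $(X,P)$. Direct image to the coarse space is exact on sheaves of $\C$-vector spaces. It gives a constructible sheaf whose stalk at $(X,P)$ is the space of invariants, of dimension
$$
\frac1{|\Aut(X,P)|}\sum_{\tau\in\Aut(X,P)}\Tr(\tau|W)\psi_\lambda(\sigma).
$$
The Euler characteristic of a constructible sheaf on a complex variety is the integral of the dimension of its stalks. Group the $\tau$ into conjugacy classes; the centralizer of $\tau$ is $\Aut(X,P,\tau)$. The Fubini formula then gives $e_\lambda(W)=\int_\CI\Tr(\tau|W)\psi_\lambda(\sigma)d\chi^{orb}$. It remains to use the identity $\sum_\lambda\psi_\lambda(\sigma)s_\lambda=p_\sigma$.
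\end{proof}

Let $\CI(\kk,\ul)\subset\CI$ be the locus where $\tau$ has type $\kk$ and $P$ contains exactly $l_x$ orbits with monodromy $x$, for every $x$.

\begin{lemma}
\label{lem:comp}
The stack $\CI(\kk,\ul)$ is nonempty and connected, and its orbifold Euler characteristic equals $c_{\kk}\prod_x\binom{k_x}{l_x}$.
\end{lemma}

\begin{proof}
Mark on $X/\tau$ the $s$ branch points and the images of the $l_0$ free orbits in $P$. Sort these points by their monodromy and by whether they lie under $P$, and order each group. This defines a cover $\widetilde\CI\to\CI(\kk,\ul)$ of degree $l_0!\prod_{x\ne0}l_x!(k_x-l_x)!$.

The fiber of $\widetilde\CI\to\CM_{h,s+l_0}$ consists of the connected $\Z/r$-covers with prescribed local monodromies, and each of them has $r$ automorphisms. Such a cover is given by its monodromies along the $2h$ handle loops, subject only to the condition that they generate $\Z/\gamma$. So this map is an orbifold cover of degree $r^{2h-1}\prod_{q|\gamma}(1-q^{-2h})>0$. Since $\chi^{orb}(\CM_{h,s+l_0})=l_0!\binom{k_0}{l_0}\chi^{orb}(\CM_{h,s})$, the formula follows.

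By Nielsen's theorem \cite{nielsen}, an orientation preserving periodic map of a compact connected oriented surface is determined up to conjugacy by its order and its monodromies at the branch points and boundary circles. Applying this to the complement of invariant discs around $P$, we see that all triples in $\CI(\kk,\ul)$ are topologically equivalent. Hence $\CI(\kk,\ul)$ is an image of the Teichm\"uller space of genus $h$ with $s+l_0$ points, and is connected.
\end{proof}

Thus $\CI(\kk,\ul)$ defines a conjugacy class $\tau_{\kk,\ul}$ in the mapping class group. For $n=0$ we denote it by $\tau_{\kk}$. By Wiman's bound $r\le4g+2$ \cite{wiman}, there are finitely many types in each genus.

\begin{proof}[Proof of Theorem \ref{formula}]
The integrand in Lemma \ref{lem:trace} is constant on $\CI(\kk,\ul)$, so Lemma \ref{lem:comp} gives the first formula. If $W$ comes from $\CM_g$, the trace does not depend on $\ul$, and the binomial theorem gives the second.
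\end{proof}

\begin{example}
Let $G$ be a finite group, and let $W$ be the space of functions on the set of isomorphism classes of principal $G$-bundles on $X$. Then $\Hh^*(\CM_{g,n},W)$ is the cohomology of the moduli space of pointed curves with an unramified $G$-cover. In this case
$$
\Tr(\tau_{\kk}|W)=\sum_{z,\psi}\Bigl(\frac{|Z(z)|}{\psi(1)}\Bigr)^{2h-2}\Bigl(\frac{\psi(z)}{\psi(1)}\Bigr)^{-b}\ \prod_{x=1}^{r-1}\Bigl(\sum_{y}\frac{\psi(y)}{\psi(1)}\Bigr)^{k_x},\qquad b=\frac1r\sum_{x=1}^{r-1}xk_x.
$$
Here $z$ runs over representatives of the conjugacy classes of $G$, $\psi$ over the irreducible characters of the centralizer $Z(z)$, and $y\in Z(z)$ over the solutions of $y^{r/(x,r)}=z^{x/(x,r)}$.

Indeed, the trace is $|\Hom(\pi,G)|/|G|$, where $\pi$ is the fundamental group of the mapping torus. This group consists of the pairs $(\delta,j)\in\pi_1^{orb}(X/\tau)\times\Z$ such that $\delta$ has monodromy $j$ modulo $r$. It is generated by the central element $z=(1,r)$, lifts $A_i,B_i$ of the handle loops, and the lifts $y_j=(\delta_j,x_j)$ of the loops around the branch points. The remaining relations are $y_j^{r/(x_j,r)}=z^{x_j/(x_j,r)}$ and $\prod[A_i,B_i]\prod y_j=z^b$. The Frobenius formula counts their solutions in $Z(z)$.
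\end{example}

\section{Characters of symmetric groups}
\label{sec:char}

Put $\theta_\lambda(\sigma)=|\psi_\lambda(\sigma)|/f_\lambda\le1$. We will use the inequality of Fomin and Lulov \cite{fomlul}: if $\mu$ has $rb$ boxes, then its character on a product of $b$ disjoint $r$-cycles satisfies
\begin{equation}
\label{FL}
|\psi_\mu(r^b)|\le\frac{b!\,r^b}{((rb)!)^{1/r}}\,f_\mu^{1/r}.
\end{equation}

\begin{lemma}
\label{lem:char}
Let $\sigma\in S_n$ consist of $b$ cycles of length $r\ge2$ and of a permutation of the other $a$ points. Suppose that $M=rb\ge\max(1000,a^2)$.
\begin{itemize}
\item[(a)] If $r=2$ and $d(\lambda)\ge3$, then $\theta_\lambda(\sigma)\le(100+38a)/M^2$.
\item[(b)] If $r=2$ and $d(\lambda)\ge5$, then $\theta_\lambda(\sigma)=O_a(M^{-9/4})$.
\item[(c)] If $d(\lambda)\ge3$, then $\theta_\lambda(\sigma)=O_{a,r}(M^{-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
First consider a diagram $\mu$ with $M$ boxes and depth $d$. After transposing we may assume that $\mu_1=M-d$. We claim that
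\begin{equation}
\label{dim}
f_\mu\ge\binom{M-j}{j}\qquad\text{for }j\le\min(d,5).
\end{equation}
If $d\le M/4$, put $1,\ldots,d$ at the start of the first row; any $d$ of the other numbers can then fill the lower rows. So $f_\mu\ge\binom{M-d}{d}$, and this binomial coefficient increases with $d$ in this range. If $d>M/4$, then $\mu$ has at most $\max(M-d,M/2+1)\le3M/4$ antidiagonals. We can fill them one after another, each in any order. Since $i!\ge2^{i-1}$, this gives $f_\mu\ge2^{M/4}$, and \eqref{dim} follows.

By the Murnaghan--Nakayama rule, $|\psi_\mu(2^b)|$ is at most the number of standard domino tableaux of shape $\mu$. There are at most $2^d$ domino tilings: go through the boxes below the first row, from the bottom up and from right to left, and match each uncovered box with its left or its upper neighbor. A tableau on a given tiling is determined by the labels of the dominoes that miss the first row. Hence $|\psi_\mu(2^b)|\le2^db^{\lfloor d/2\rfloor}$. We use this for $d\le4$. For $d\ge5$ we use \eqref{FL}, which gives $\theta_\mu(2^b)\le(2M)^{1/4}f_\mu^{-1/2}$ because $\binom{2b}b\ge4^b/(2\sqrt b)$. Together with \eqref{dim} we obtain
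\begin{equation}
\label{theta}
\theta_\mu(2^b)\le\frac5M\ \ (d\ge1),\qquad \theta_\mu(2^b)\le\frac{100}{M^2}\ \ (d\ge3),\qquad \theta_\mu(2^b)\le\frac{14}{M^{9/4}}\ \ (d\ge5).
\end{equation}
For any $r$ and $d\ge3$, \eqref{FL} and Stirling's formula give $\theta_\mu(r^b)=O_r(M^{1/2}f_\mu^{-1/2})=O_r(M^{-1})$.

Now let $\mu$ be the shape of the entries $1,\ldots,M$ in a uniformly random standard tableau of shape $\lambda$. Restricting $V_\lambda$ to $S_M\times S_a$ shows that $\theta_\lambda(\sigma)$ is at most the expected value of $\theta_\mu(r^b)$. We pass from $\lambda$ to $\mu$ by a Markov chain with $a$ steps, which removes a box from $\xi$ to get $\xi^-$ with probability $f_{\xi^-}/f_\xi$. Each step lowers the depth by $0$ or $1$.

Suppose that $\xi$ has depth $j\le5$, say $\xi_1=|\xi|-j$, and let $h_{1i}$ be the hook lengths in its first row. By the hook formula, the box is removed from the first row with probability
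$$
\frac1{|\xi|}\prod_{i<\xi_1}\frac{h_{1i}}{h_{1i}-1}\ge\frac{\xi_1-\xi_2}{|\xi|}\ge1-\frac{2j}M,
$$
where we kept only the factors with $i>\xi_2$. So the depth drops with probability at most $2j/M$.

If $d(\lambda)\ge3$, it follows that $d(\mu)\le2$ with probability at most $6a/M$, and that $d(\mu)=0$ with probability at most $48\binom a3M^{-3}\le8a/M^2$. With \eqref{theta} and the bound after it, this proves (a) and (c). If $d(\lambda)\ge5$, then in the same way $d(\mu)\le4$ with probability $O_a(M^{-1})$ and $d(\mu)\le2$ with probability $O_a(M^{-3})$. This proves (b).
\end{proof}

\section{Automorphisms of curves}
\label{sec:aut}

Put $D=2g-2$, $\chi_g=\chi^{orb}(\CM_g)=B_{2g}/(4g(g-1))$ and $(u)_n=u(u+1)\cdots(u+n-1)$. Then $\chi^{orb}(\CM_{g,n})=(-1)^n(D)_n\chi_g$. For a type $\kk$ define
$$
F_{\kk}(t)=(1-t^r)^{-m}\prod_{x\ne0}\bigl(1+t^{(x,r)}\bigr)^{k_x},\qquad
\rho_{\kk}(n)=\frac{[t^n]F_{\kk}(t)}{[t^n](1-t)^{-D}}.
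$$
In Theorem \ref{formula}, the type of order $1$ gives the main term of \eqref{defeps}. So $\eps$ is a sum of contributions $\eps_{\kk}$ of the types with $r\ge2$. The trace of an operator of finite order on $W$ has absolute value at most $\dim W$. Therefore
\begin{equation}
\label{basic}
|\eps_{\kk}|\le\frac{|c_{\kk}|}{|\chi_g|}\,\rho_{\kk}(n)\,\max_\sigma\theta_\lambda(\sigma),
\end{equation}
where $\sigma$ runs over the permutations given by the markings of $\kk$.

A type of order $2$ is determined by $h$; it has $s=2g+2-4h$ and $m=2g-2h$. The one with $h=0$ is called hyperelliptic, and its contribution is denoted by $\eps_{\hyp}$.

\begin{lemma}
\label{lem:rho}
Let $\kk$ be a type with $r\ge2$, and put $\kappa=\max(m,s)$.
\begin{itemize}
\item[(a)] One has $\rho_{\kk}(n)=O_{\kk}(n^{m-D})$ and $\rho_{\kk}(n)\le(\kappa)_n/(D)_n$. If $\kappa\le D$, the last bound is nonincreasing in $n$ and is at most $(D/n)^{D-\kappa}$.
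\item[(b)] If $r\ge3$, then $m\le g-h$ and $\kappa\le g+2$.
\item[(c)] For $r=2$ and $h=1$, the number $|c_{\kk}/\chi_g|\rho_{\kk}(n)$ equals $g/(3|B_{2g}|)$. For $r=2$ and $h=0$ it equals
$$
\eta(n)=\frac{(n+g-1)^2+(g-1)/2}{\nu_g^2}\le\frac{(n+g)^2}{\nu_g^2}.
$$
\item[(d)] Let $r=2$ and $h\ge1$. Then $\rho_{\kk}(n)\le(s^2+D)/(D)_2$ for $n\ge2$. If $s>0$, then $\rho_{\kk}(n)\le s(s^2+3D+2)/(D)_3$ for $n\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The poles of $F_{\kk}$ are roots of unity and have order at most $m$. Also, $F_{\kk}$ is a product of $\kappa$ series of the form $(1+t^j)/(1-t^r)$, $1/(1-t^r)$ or $1+t^j$, with $0<j<r$. Their coefficients are $0$ or $1$, so $F_{\kk}$ is bounded coefficientwise by $(1-t)^{-\kappa}$. For $\kappa\le D$ we have $(\kappa)_n/(D)_n=\prod_{i=\kappa}^{D-1}i/(n+i)$.

(b) In the $\Z/r$-equivariant Euler characteristic of $X$, the free locus contributes $-m$ times the regular representation, and the other orbits contain no faithful character. So each primitive $r$th root of unity has multiplicity $m$ in $\Hh^1(X)$. There are at least two such roots, and the invariants have dimension $2h$. Hence $2m+2h\le2g$. Finally, $s\le m+2$.

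(c) For $h=1$ we have $c_{\kk}=1/(12(g-1))$ and $F_{\kk}=(1-t)^{-D}$. For $h=0$ we have
$$
c_{\kk}=\frac{-1}{8g(g+1)(2g+1)},\qquad F_{\kk}=\frac{(1+t)^2}{(1-t)^{2g}},\qquad \rho_{\kk}(n)=\frac{4(n+g-1)^2+2(g-1)}{(2g-1)(2g-2)}.
$$

(d) Since $(1-t^2)F_{\kk}'=(s+Dt)F_{\kk}$, the coefficients $u_n$ of $F_{\kk}$ satisfy
$$
(n+1)u_{n+1}=su_n+(n-1+D)u_{n-1}.
$$
The coefficients of $(1-t)^{-D}$ satisfy the same recursion with $D$ in place of $s$. As $s\le D$, we get $\rho_{\kk}(n+1)\le\max(\rho_{\kk}(n),\rho_{\kk}(n-1))$. The recursion also shows that the two stated bounds are $\rho_{\kk}(2)$ and $\rho_{\kk}(3)$, and that
\begin{align*}
(D)_3\bigl(\rho_{\kk}(2)-\rho_{\kk}(3)\bigr)&=(D-s)(s^2-2s+D+2),\\
(D)_4\bigl(\rho_{\kk}(3)-\rho_{\kk}(4)\bigr)&=(D-s)(s-1)(s^2-2s+3D+6).
\end{align*}
Both claims follow by induction on $n$.
\end{proof}

Let $T_g$ be the sum of $|c_{\kk}|$ over all types with $r\ge2$.

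\begin{proposition}
\label{prop:large}
For $g\ge16$ one has $T_g\le0.7|\chi_g|$. Moreover, $T_g\le(C/g)^g|\chi_g|$ for an absolute constant $C$.
\end{proposition}

\begin{proof}
For $h\ge1$ we have $\beta_h=2(2h-1)\zeta(2h)(2\pi)^{-2h}$. Hence $\beta_h\le\beta_{h-1}/20$ for $h\ge2$, and $|\chi_{g+1}/\chi_g|\ge g(g-1)/10$ for $g\ge16$.

\emph{Order $2$.} These types contribute at most
$$
U_g=\sum_{0\le h\le(g+1)/2}\beta_h2^{2h-1}\frac{(2g-2h-1)!}{(2g+2-4h)!},\qquad U_{16}<1.3\cdot10^6.
$$
Consider a term $(h,s)$ of $U_{g+1}$; it has $m=g+s/2$. If $s\ge6$, its ratio to the term $(h,s-2)$ of $U_g$ is $\frac{(m-1)(m-2)}{s(s-1)}\le\frac{(g+1)(g+2)}{30}$. If $s\le4$, its ratio to the term $(h-1,s+2)$ of $U_g$ is $4(s+1)(s+2)\beta_h/\beta_{h-1}\le6$. Thus
\begin{equation}
\label{grow1}
U_{g+1}\le\Bigl(\frac{(g+1)(g+2)}{30}+6\Bigr)U_g .
\end{equation}

\emph{Order $r\ge3$.} Give a nonzero residue $x$ the cost $r-(x,r)\ge r/2$. For fixed $r$ and $h$, let $N_s$ be the number of sequences of $s$ nonzero residues with sum zero and total cost $K=D-r(2h-2)$. By \eqref{defC}, the types with given $r,h,s$ contribute at most
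$$
\beta_hr^{2h-1}\frac{(m-1)!}{s!}N_s .
$$
Put $z=(3/4)^{3/2}$, $Z=z^{-D}=(64/27)^{g-1}$ and $y_r=\sum_{x\ne0}z^{r-(x,r)}$. At most one residue has cost less than $2r/3$, so
$$
y_3=2z^2,\quad y_4=z^2+2z^3,\quad y_5=4z^4,\quad y_r\le(3/4)^{3r/4}+(r-2)(3/4)^r\ \ (r\ge6).
$$
It follows that $y_r<1$ and $\sum_{r\ge3}r^2y_r^2<360$. Also $rz^r<1$ and $\sum_{r\ge3}r^3z^{2r}<9$.

Choose nonzero residues independently, taking $x$ with probability $z^{r-(x,r)}/y_r$. The accumulated cost equals $K$ at most once. Therefore
\begin{equation}
\label{renewal}
\sum_sN_s\,y_r^{-s}\le z^{-K}=z^{r(2h-2)}Z .
\end{equation}

If $h\ge2$, then $(m-1)!/s!$ is a product of $2h-3$ integers with mean $m-h+1$. By Lemma \ref{lem:rho}(b), this mean is at most $g+1-2h$, and $3h\le g+2$. Since $\sum_{r\ge3}r(rz^r)^{2h-2}<9$, inequality \eqref{renewal} bounds the total contribution of these types by $9v_gZ$, where
$$
v_g=\sum_{2\le h\le(g+2)/3}\beta_h(g+1-2h)^{2h-3}.
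$$
If $h=1$, then $s\ge2$, and \eqref{renewal} bounds the total contribution by $\frac Z{24}\sum_{r\ge3}ry_r^2\le5Z$.

If $h=0$ and $s\ge6$, the last four residues cost at least $2r$, so the first $s-4$ cost at most $D$. There are at most $y_r^{s-4}Z$ choices for these, and hence $N_s\le r^3y_r^2Z$. As $\sum_{s\ge6}(s-3)!/s!=1/40$, the total contribution is at most $9Z$. If $h=0$ and $s\le5$, we use $N_s\le r^{s-1}$. For $g\ge16$ the total contribution is at most
$$
\sum_{r\le4g+2}\Bigl(\frac r6+\frac{r^2}{24}+\frac{r^3}{60}\Bigr)\le\frac{(4g+2)^4}{50}\le Z .
$$

\emph{Conclusion.} We have shown that $T_g\le U_g+U_g'$, where $U'_g=(15+9v_g)(64/27)^{g-1}$. For $g=16$ we have $v_{16}<0.79$, $U_{16}'<9.3\cdot10^6$ and $|\chi_{16}|>1.57\cdot10^7$, so $U_{16}+U'_{16}<0.7|\chi_{16}|$.

When $g$ increases by one, each term of $v_g$ is multiplied by at most $e^2$, because $g+1-2h\ge h-1$. A new term appears only when $3h=g+3$, and it is at most $g^2/180$ times the last term of $v_g$. Thus
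\begin{equation}
\label{grow2}
U'_{g+1}\le\frac{64}{27}\Bigl(e^2+\frac{g^2}{180}\Bigr)U_g' .
\end{equation}
The factors in \eqref{grow1} and \eqref{grow2} are less than $g(g-1)/10$ for $g\ge16$, which proves the first claim.

In every term of $U_g$ we have $(m-1)!/s!\le4^gg!$, and clearly $v_g\le g^g$. So $U_g+U_g'\le(C_1g)^g$, while $|\chi_g|\ge(g/C_2)^{2g}$, for absolute constants $C_1,C_2$. This proves the second claim.
\end{proof}

The next statement requires, in addition, a finite evaluation of \eqref{defC} in four genera. The results for $g\ge16$ do not depend on it.

\begin{proposition}
\label{prop:rest}
For $g\ge12$ one has $T_g\le13|\chi_g|$. Furthermore, $|\eps-\eps_{\hyp}|<0.85$ for every $\lambda$, provided that $g\ge15$, or $n\ge3$, or $n=2$ and $W=\C$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rho}, $\rho_{\kk}(n)\le1$ for all non-hyperelliptic types. So the case $g\ge16$ follows from \eqref{basic} and Proposition \ref{prop:large}.

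For $12\le g\le15$ we list the types and evaluate \eqref{defC}. The table shows $|\chi_g|$, rounded down, and the sums of $|c_{\kk}|$ over the types of a given order, rounded up.
$$
\begin{array}{c|r|rrrrrr}
g&|\chi_g|&r=2&r=3&r=4&r=5&r=6&r\ge7\\ \hline
12&163.9&1359&303&230&33&70&81\\
13&2284&6848&856&671&57&193&123\\
14&37497&36564&2842&1611&157&327&131\\
15&716167&210002&9612&4597&320&683&282
\end{array}
$$
(As a check on the lists, the signed sums $\sum_{\kk}c_{\kk}$ are $-100$, $2641$, $-48311$ and $717766$, which are the values of $\chi(\CM_g)$ in \cite{harzag}.) The table proves the bound on $T_g$ and settles the case $g=15$.

Let $g=13$ or $14$, and $n\ge2$. The sum of $|c_{\kk}|(s^2+D)/(D)_2$ over the seven non-hyperelliptic types of order $2$ is less than $835$ and $4141$ respectively. For $r\ge3$ we have $\rho_{\kk}(n)\le(g+2)_2/(D)_2\le0.4$. By Lemma \ref{lem:rho}(d), $|\eps-\eps_{\hyp}|$ is at most
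$$
\frac{835+0.4\cdot1900}{2284}<0.7\qquad\text{and}\qquad\frac{4141+0.4\cdot5068}{37497}<0.2
$$
respectively.

Let $g=12$. Sorted by $\kappa$, the sums of $|c_{\kk}|$ over the types with $r\ge3$ are at most
$$
\begin{array}{c|ccccccc}
\kappa&\le6&7&8&9&10&11&12,13,14\\ \hline
\sum|c_{\kk}|&171&67&177&182&91&21&8
\end{array}
$$
By Lemma \ref{lem:rho}(a), the sum of $|c_{\kk}|\rho_{\kk}(n)$ over these types is less than $108$ for $n=2$ and less than $48$ for $n\ge3$. The non-hyperelliptic types of order $2$ are:
$$
\begin{array}{c|cccccc}
s&2&6&10&14&18&22\\ \hline
c_{\kk}&-237.589\ldots&832&-266.933\ldots&21.587\ldots&-19/30&1/132
\end{array}
$$
For $n\ge3$, Lemma \ref{lem:rho}(d) bounds the sum of $|c_{\kk}|\rho_{\kk}(n)$ over them by $89.5$, and $(89.5+48)/163.9<0.85$.

For $n=2$ and $W=\C$ we keep the signs. These six types add
$$
\sum c_{\kk}\Bigl(\binom s2p_1^2-mp_2\Bigr)=(2099.70\ldots)\,p_1^2-(4902.06\ldots)\,p_2
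$$
to $\chi^{S_2}(\CM_{12,2})$, so they change each $e_\lambda$ by less than $7002$. Since $(D)_2/2=253$, we get $|\eps-\eps_{\hyp}|\le(7002/253+108)/163.9<0.85$.
\end{proof}

\section{Moduli spaces of curves}
\label{sec:moduli}

We first record some consequences of the estimates for $g\ge12$. Write $\nu=\nu_g$. Since $\nu_{12}=25439.8\ldots$ and $\nu_{g+1}>3\nu_g$, we have $\nu>g^4+1$.

Apart from the two types in Lemma \ref{lem:rho}(c), every type with $r\ge2$ has $\kappa\le D-2$. So Lemma \ref{lem:rho} and the bound $T_g\le13|\chi_g|$ give
$$
|\eps-\eps_{\hyp}|\le\frac{g(g+1)(4g^2-1)}{3\nu^2}+\frac{13D^2}{n^2}.
$$
In particular,
\begin{equation}
\label{far}
|\eps-\eps_{\hyp}|<0.001\quad(n\ge\nu/3),\qquad |\eps-\eps_{\hyp}|\le\frac{2g^4-g}{\nu^2}\quad(n\ge0.9\nu).
\end{equation}
By \eqref{basic} we always have $|\eps_{\hyp}|\le\eta(n)$. The permutations induced by a hyperelliptic involution have at most $2g+2$ fixed points. Hence, for $d(\lambda)\ge3$ and $n\ge g^4/3$, Lemma \ref{lem:char}(a) gives
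\begin{equation}
\label{deep}
|\eps_{\hyp}|\le\frac{(n+g)^2}{\nu^2}\cdot\frac{176+76g}{(n-2g-2)^2}\le\frac{100g}{\nu^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For $g=12,13,14$ one has $\chi(\CM_g)=-100,\ 2641,\ -48311$ and $\chi(\CM_{g,1})=4206,\ -43770,\ 919838$, see \cite{harzag}. These numbers have the required signs. In all other cases Proposition \ref{prop:rest} applies. As $\chi^{orb}(\CM_{g,n})$ has the sign $(-1)^{3g-3+n}$, it suffices to show that $|\eps|<1$.

If $n\le\nu/3$, then $\eta(n)<0.12$, so $|\eps|<0.97$. If $n\ge\nu/3$ and $d(\lambda)\ge3$, then \eqref{far} and \eqref{deep} give $|\eps|<0.002$. If $\nu/3\le n\le0.9\nu$, then $\eta(n)<0.82$, and \eqref{far} gives $|\eps|<0.83$. Finally, if $0.9\nu\le n\le\nu-g$, then by \eqref{far}
$$
|\eps|\le\eta(n)+\frac{2g^4-g}{\nu^2}\le\frac{(\nu-1)^2+2g^4}{\nu^2}<1 .
$$
This covers all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
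(a) By the tables of \cite{harzag}, $\chi(\CM_g)>0$ for $g=2,4,6$, while $\chi(\CM_{g,1})>0$ for $g=3,5,7,9,11$ and $\chi(\CM_{g,1})<0$ for $g=8,10$. For example, $\CM_{11,1}$ has dimension $31$ and Euler characteristic $118$.

(b) The hyperelliptic involution acts on the chosen $W$ by the scalar $(-1)^{g+n+1}$. Since $\psi_{(1^n)}(1^a2^b)=(-1)^b$, its contribution to $e_{(1^n)}(W)$ is $(-1)^{g+n+1}c_{\kk}\dim W\cdot[t^n]F_{\kk}$. Here $c_{\kk}<0$, so $\eps_{\hyp}=-\eta(n)$. By \eqref{far},
$$
1+\eps\le1-\frac{(\nu+1)^2-2g^4}{\nu^2}<0 .
$$

(c) Fix any $g\ge2$ and let $n\to\infty$. Every non-hyperelliptic type has $m\le D$, so $\rho_{\kk}(n)=O(1)$ and $\eps-\eps_{\hyp}=O(1)$. By Theorem \ref{formula}, there is a constant $C_g\ne0$ such that for $W=\C$
\begin{equation}
\label{asym}
\eps_{\hyp}=C_g(-1)^nn^2\sum_{a+2b=n}\binom{2g+2}a(-1)^b\,\frac{\psi_\lambda(1^a2^b)}{f_\lambda}\bigl(1+O(n^{-1})\bigr).
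\end{equation}
For the first four families in \eqref{eight}, the character $\psi_\lambda(1^a2^b)$ equals
$$
1,\qquad a-1,\qquad \binom a2+b-a,\qquad \binom{a-1}2-b .
$$
So $\psi_\lambda/f_\lambda$ equals $1$, $(a-1)/n$, $1/n$ and $-1/n$, up to $O(n^{-2})$. Take $n\equiv g+1\pmod2$. The weight $\binom{2g+2}a(-1)^b$ is then invariant under $a\mapsto2g+2-a$, so we may replace $a-1$ by $g$ in the sum. Moreover,
$$
\sum_{a+2b=n}\binom{2g+2}a(-1)^b=\operatorname{Re}\bigl(i^{-n}(1+i)^{2g+2}\bigr)=2^{g+1}(-1)^{(n-g-1)/2}.
$$
Thus $\eps_{\hyp}\to-\infty$ along one residue class of $n$ modulo $4$.

For the transposed families the factor $(-1)^b$ cancels. The same symmetry now holds for all $n$, and the weights add up to $2^{2g+1}$. Thus $\eps_{\hyp}\to-\infty$ along one residue class modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
Let $g\ge16$ and $d(\lambda)\ge3$. Then $|\eps-\eps_{\hyp}|\le T_g/|\chi_g|$. Also $|\eps_{\hyp}|\le g^8/\nu_g^2$: use $\eta(n)$ for $n\le g^4/3$, and \eqref{deep} for larger $n$. By Proposition \ref{prop:large} and the growth of $B_{2g}$, we get $|\eps|\le(C/g)^g$.

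Now fix $g\ge2$. The permutations arising from a type of order $r$ consist of $r$-cycles outside a bounded number of points. So Lemma \ref{lem:char}(c) gives $\eps-\eps_{\hyp}=O_g(n^{-1})$ for $d(\lambda)\ge3$. Since $\eta(n)=O_g(n^2)$, parts (a) and (b) of that lemma give $\eps_{\hyp}=O_g(1)$ for $d(\lambda)\ge3$, and $\eps_{\hyp}=O_g(n^{-1/4})$ for $d(\lambda)\ge5$. After enlarging $C$, this extends the first claim to $g<16$. It also gives the convergence for each fixed $g$, which together with the first claim proves the second.

Finally, $\psi_{(n-4,4)}$ is the number of invariant $4$-element subsets minus the number of invariant $3$-element subsets. On $1^a2^b$ with $a$ bounded it equals $n^2/8+O(n)$, while $f_{(n-4,4)}\sim n^4/24$. For $\lambda=(n-4,4)'$ and $W=\C$, equation \eqref{asym} therefore shows that $|\eps|$ tends to $3\cdot2^{2g+1}|C_g|\ne0$.
\end{proof}

\begin{remark}
Three small questions remain open. We do not decide the positivity of all coefficients for the at most two integers $n$ strictly between $\nu_g-g$ and $\nu_g-g+2$. We do not know whether the hypothesis $W=\C$ is needed for $12\le g\le14$ and $n\le2$. The examples in Theorem \ref{sharp}(a) have depth $0$, so the statement for depth at least $3$ alone might hold in some smaller genera. By Theorem \ref{size}, there are only finitely many pairs $(g,\lambda)$ with $g\ge2$ and $d(\lambda)\ge5$ for which \eqref{sign} fails for some $W$.
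\end{remark}

\begin{example}
In genus $12$, every Schur function $s_\lambda$ of degree $n$ appears in $(-1)^{n+1}\chi^{S_n}(\CM_{12,n})$ with a positive coefficient as long as $n\le25427$. For $n=25431$ the coefficient of $s_{(1^n)}$ is negative. For every $n$, all coefficients outside the list \eqref{eight} are positive.
\end{example}

\begin{thebibliography}{99}

\bibitem{arapat} D. Arapura, D. Patel. Nonnegativity of signed Euler characteristics of moduli of curves and abelian varieties. arXiv:2408.15788.

\bibitem{bcps} J. Bergstr\"om, S. Canning, D. Petersen, J. Schmitt. Motivic Euler characteristics of moduli spaces of curves. arXiv:2610.09694.

\bibitem{bvdg} J. Bergstr\"om, G. van der Geer. The Euler characteristic of local systems on the moduli of curves and abelian varieties of genus three. J. Topol. 1 (2008), 651--662.

\bibitem{binihar} G. Bini, J. Harer. Euler characteristics of moduli spaces of curves. J. Eur. Math. Soc. 13 (2011), 487--512.

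\bibitem{brown} K. Brown. Complete Euler characteristics and fixed-point theory. J. Pure Appl. Algebra 24 (1982), 103--121.

\bibitem{cfgp} M. Chan, C. Faber, S. Galatius, S. Payne. The $S_n$-equivariant top weight Euler characteristic of $\CM_{g,n}$. arXiv:1904.06367.

\bibitem{diaconu} A. Diaconu. Equivariant Euler characteristics of $\overline{\CM}_{g,n}$. arXiv:1803.08349.

\bibitem{fomlul} S. Fomin, N. Lulov. On the number of rim hook tableaux. J. Math. Sci. 87 (1997), 4118--4123.

\bibitem{getzler} E. Getzler. Euler characteristics of local systems on $\CM_2$. arXiv:math/9909171.

\bibitem{gorsky} E. Gorsky. The equivariant Euler characteristic of moduli spaces of curves. Adv. Math. 250 (2014), 588--595. arXiv:0906.0841.

\bibitem{harzag} J. Harer, D. Zagier. The Euler characteristic of the moduli space of curves. Invent. Math. 85 (1986), 457--485.

\bibitem{nielsen} J. Nielsen. Die Struktur periodischer Transformationen von Fl\"achen. Danske Vid. Selsk. Mat.-Fys. Medd. 15 (1937), no. 1, 1--77.

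\bibitem{paywil} S. Payne, T. Willwacher. Polynomial point counts for moduli spaces of curves with marked points. arXiv:2609.06264.

\bibitem{wiman} A. Wiman. \"Uber die hyperelliptischen Curven und diejenigen vom Geschlechte $p=3$, welche eindeutige Transformationen in sich zulassen. Bihang Kongl. Svenska Vetenskaps-Akad. Handl. 21 (1895), no. 1.

\end{thebibliography}

\end{document}
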